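\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\pa}{\partial}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\textbf{\Large An Elementary Algebraization of the Lam\'e Equation}}
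\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the algebraization of the Lam\'e equation due to
Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez, and of their Chebyshev
expansions of the Lam\'e polynomials and the non-meromorphic Lam\'e
functions. By Euler's identity, the Lam\'e operator acts on binary forms in
$\cn x$ and $\sn x$ as a product of two linear vector fields plus terms of
lower order. This one formula yields all four Lie-algebraic forms and their
recurrence relations.
\end{abstract}

\section{Introduction}
\label{sec.intro}

The Lam\'e equation is the eigenvalue problem
\begin{equation}\label{lame}
  H\psi=E\psi,\qquad H=-\pa_x^2+m\,\ell(\ell+1)\sn^2x ,
\end{equation}
where the Jacobian functions have parameter $m\in(0,1)$ and real
quarter-period $K$. We put $k'=\sqrt{1-m}$. Two classes of solutions in finite
terms are classical, \cite{In40,Er41,Ar64}. They are the {\bf Lam\'e
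polynomials}, for $\ell=0,1,2,\dots$, and the {\bf non-meromorphic Lam\'e
functions}, for $\ell=\frac12,\frac32,\dots$.

Turbiner explained the first class by writing $H$ in terms of generators of
$\sL(2)$, \cite{Tu89}. Ulyanov and Zaslavskii obtained both classes from a
representation of dimension $2\ell+1$, \cite{UZ92}. Finkel,
Gonz\'alez-L\'opez and Rodr\'\i guez, \cite{FGR}, roughly halved this
dimension and found formulas valid for all these values of $\ell$. Their main
result consists of four assertions.
\begin{enumerate}
\item[(a)] $H$ is gauge equivalent to explicit quadratic polynomials in the
generators of $\sL(2)$. There are two for integer $\ell$, in dimensions
$\ell+1$ and $\ell$, and two for half-integer $\ell$, both in dimension
$\ell+\frac12$.
\item[(b)] In each case the energies are the roots, all real and simple, of one
member of an explicit weakly orthogonal family of polynomials. The preceding
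members give the coefficients of the eigenfunctions.
\item[(c)] For integer $\ell$ these eigenfunctions are alternately real and
purely imaginary (Proposition~3.1 of \cite{FGR} and its sequel). They are the
Lam\'e polynomials, expanded in Chebyshev polynomials of $\cn x$.
\item[(d)] For half-integer $\ell$ their real and imaginary parts are the
non-meromorphic Lam\'e functions, expanded in Chebyshev polynomials of
$\cn x/\dn x$.
\end{enumerate}
The proof in \cite{FGR} matches the Lam\'e potential with an entry in the
classification of quasi-exactly solvable potentials, \cite{GKO94}. It then
applies projective transformations, and takes the recurrences from the general
theory, \cite{FGR96}, of the polynomials of Bender and Dunne, \cite{BD96}.
Assertion (c) is obtained with two more families of polynomials. Ganguly used
the same matching method for the associated Lam\'e equation, \cite{Ga00}.

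Parts of the result can be reached in other ways. Fourier expansions in the
Jacobi amplitude go back to Ince and Erd\'elyi, \cite{In40,Er42}. The closest
modern treatment is Volkmer's, \cite{Vo18}, whose Section~2 contains the
integer case of Proposition~\ref{prop.three} below. That approach does not
address (a), and for half-integer $\ell$ the expansion used in \cite{Vo18}
differs from the one in (d). Another tridiagonalization by Chebyshev
polynomials, for the algebraic form of the equation, is due to Ismail and
Koelink, \cite{IK11}.

In this paper we prove (a)--(d), with all the coefficients, from the single
identity \eqref{key}. It follows from the product rule and Euler's identity,
and it exhibits the second-order part of the operator as a product $YX$ of two
elements of $\sL(2)$. Multiplying out gives (a). Diagonalizing $X$ gives the
recurrences for integer $\ell$, and diagonalizing $Y$ gives the one for
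half-integer $\ell$. Complex conjugation then yields (c) and (d). Thus the
classification, the general formula for the potential, the theory of
\cite{FGR96} and the auxiliary families are all dispensed with, and no result
of the papers cited is assumed.

The idea of such a product is not new. Turbiner noted that the Heun operator
factorizes in $\sL(2)$ up to a constant, \cite{Tu16}. Bilinear expressions in
two operators, tridiagonal in the eigenbasis of either one, are the algebraic
Heun operators of Gr\"unbaum, Vinet and Zhedanov, \cite{GVZ18}, studied for
Lie algebras in \cite{CVZ20}. Our contribution is to obtain the product
directly by differentiating a binary form, and to base the whole proof on it.

Section~\ref{sec.alg} proves (a) and (b) for the four algebraizations together
(Theorems~\ref{thm.alg} and~\ref{thm.spec}). Sections~\ref{sec.int}
and~\ref{sec.half} prove (c) and (d), respectively, and end with examples.

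\section{The four algebraizations}
\label{sec.alg}

Write $c,s,d$ for $\cn x,\sn x,\dn x$, with $x$ real. Then $d>0$ and
\begin{gather*}
  c'=-sd,\qquad s'=cd,\qquad d'=-msc,\\
  c^2+s^2=1,\qquad d^2=1-ms^2=c^2+k'^2s^2 .
\end{gather*}
Throughout, $n$ is a non-negative integer and $\ell=n+\de$, where $\de$, the
constants $\ep,\ka$ and the {\bf gauge factor} $\ga$ are taken from one row of
the table
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
  \de&\ep&\ka&\ga\\ \hline
  0&0&1&1\\
  1&0&1&d\\
  1/2&\pm1&\ep k'&(c+\ii\ka s)^{1/2}
\end{array}
\end{equation}
The square root is continuous in $x$, with $\ga(0)=1$. We also put
\[
  \la=\de-k'^2\de^2,\qquad q=n+2\de+1,\qquad\text{so that}\quad
  nq+\de(\de+1)=\ell(\ell+1).
\]
In every row,
\begin{equation}\label{gauge}
  2d\,\frac{\ga'}{\ga}=\ii\ep k'-2m\de\,sc,\qquad
  \frac{\ga''}{\ga}=m\de(\de+1)s^2-\la .
\end{equation}
This is trivial for $\de=0$, and for $\de=1$ it says that $d'=-msc$ and
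$d''=m(2s^2-1)d$. For $\de=\frac12$ we have $|c+\ii\ka s|=d$, and so
\begin{equation}\label{g}
  g\equiv\frac{2\ga'}{\ga}=\frac{d\,(\ii\ka c-s)}{c+\ii\ka s}
  =\frac{d'+\ii\ka}{d},\qquad |g|^2=s^2+k'^2c^2 .
\end{equation}
Hence $4\ga''/\ga=2g'+g^2=2d''/d-|g|^2=3ms^2-1-m$, as required.

Now regard $c,s$ as coordinates in the plane, and introduce the vector fields
\[
  X=c\,\pa_s-s\,\pa_c,\qquad Y=c\,\pa_s-k'^2s\,\pa_c,\qquad Z=s\,\pa_s .
\]
They preserve the degree of a homogeneous function, and they preserve the space
$\cV_n$ of complex homogeneous polynomials of degree $n$ in two variables. A
function on the plane becomes a function of $x$ by evaluation at
$(\cn x,\sn x)$.

\begin{thm}\label{thm.alg}
Let $F$ be smooth and homogeneous of degree $n$ on $\R^2\setminus\{0\}$. Then
$H(\ga F)=\ga\,\cH F$, where
\begin{equation}\label{key}
  \cH=-(Y+\ii\ep k')X+mqZ+\la .
\end{equation}
In particular, $H$ preserves $\ga\cV_n$. If $F=c^n\chi(z)$ with $z=s/c$, the
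action on $\chi$ is
\begin{multline}\label{lie}
  -\cH=(1-m)J_+^2+(2-m)J_0^2+J_-^2\\
  +\ii\ep k'(J_++J_-)-m(\ell+\de)J_0+c_* ,
\end{multline}
where $c_*=-\frac14(2-m)n(n+2)-\frac12mnq-\la$ and
\[
  J_-=\pa_z,\qquad J_0=z\pa_z-\frac n2,\qquad J_+=z^2\pa_z-nz .
\]
\end{thm}

\begin{proof}
If $G$ is homogeneous of degree $n$, Euler's identity $(c\pa_c+s\pa_s)G=nG$
gives $c\,XG=(\pa_s-ns)G$ and $s\,XG=(nc-\pa_c)G$ on the unit circle.
Multiplying by $s$ and using $d^2=1-ms^2$, we get
\begin{equation}\label{euler}
  sc\,XG=(Z-ns^2)G,\qquad d^2XG=(Y-mn\,sc)G .
\end{equation}
Since $\pa_x=d\,X$, the product rule, \eqref{gauge} and \eqref{euler} (first
with $G=XF$, then with $G=F$) give
\begin{align*}
  \ga^{-1}(\ga F)''
  &=d^2X^2F+(d'+2d\,\ga'/\ga)\,XF+(\ga''/\ga)F\\
  &=(Y+\ii\ep k')XF-mq\,sc\,XF+\bigl[m\de(\de+1)s^2-\la\bigr]F\\
  &=(Y+\ii\ep k')XF-mq\,ZF-\la F+m\ell(\ell+1)s^2F .
\end{align*}
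This proves \eqref{key}.

On $\chi$ the fields $c\pa_s$, $-s\pa_c$ and $Z$ act as $J_-$, $J_+$ and
$J_0+n/2$. Moreover $J_\mp J_\pm=J_0^2\pm J_0-\frac14n(n+2)$, as one sees by
applying both sides to $z^j$. Therefore
\begin{align*}
  YX&=(J_-+k'^2J_+)(J_-+J_+)\\
    &=J_-^2+k'^2J_+^2+(2-m)\bigl[J_0^2-\tfrac14n(n+2)\bigr]+mJ_0 ,
\end{align*}
and \eqref{lie} follows because $q-1=\ell+\de$.
\end{proof}

The operators \eqref{lie} are the four gauge Hamiltonians of \cite{FGR}. To
find their eigenfunctions we keep the form \eqref{key}, and pass to a basis in
which one factor is diagonal. Let
\[
  u=c+\ii\ka s,\qquad v=c-\ii\ka s,\qquad F_j=u^{n-j}v^j\quad(j\in\mathbb Z).
\]
The functions $F_0,\dots,F_n$ form a basis of $\cV_n$.

\begin{prop}\label{prop.three}
We have $\cH F_j=-A_jF_{j-1}+b_jF_j-C_jF_{j+1}$, where for $\de=0,1$
\begin{equation}\label{coefint}
\begin{gathered}
  A_j=\tfrac m2\,j(2\ell-2j+1),\qquad C_j=\tfrac m2(n-j)(2j+2\de+1),\\
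  b_j=\tfrac m2\,\ell(\ell+1)+\bigl(1-\tfrac m2\bigr)(n-2j)^2,
\end{gathered}
\end{equation}
and for $\de=\frac12$
\begin{equation}\label{coefhalf}
\begin{gathered}
  A_j=\tfrac m2\,j(2j-1),\qquad C_j=\tfrac m2(n-j)(2n-2j+1),\\
  b_j=\tfrac m2\,\ell(\ell+1)+\bigl(1-\tfrac m2\bigr)(\ell-2j)^2 .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The fields $N=u\pa_u-v\pa_v$, $L=u\pa_v$ and $R=v\pa_u$ send $F_j$ to
$(n-2j)F_j$, $jF_{j-1}$ and $(n-j)F_{j+1}$. In degree $n$ the chain rule gives
\[
  c\pa_s=\frac{\ii\ka}2(N+R-L),\quad
  -s\pa_c=\frac{\ii}{2\ka}(N-R+L),\quad
  Z=\frac12(n-L-R).
\]
Put $M_\pm=(1-\frac m2)N\pm\frac m2(R-L)$. If $\ka=1$, then $X=\ii N$ and
$Y=\ii M_+$. If $\ka=\ep k'$, then $Y=\ii\ka N$ and $X=\ii M_-/\ka$. Thus
\eqref{key} reads
\[
  \cH=\frac{mnq}2+\la-\frac{mq}2(L+R)+
  \begin{cases}M_+N,&\de=0,1,\\ (N+1)M_-,&\de=\frac12 .\end{cases}
\]
Apply this to $F_j$. In the first case
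\[
  A_j=\tfrac m2\,j\,[q+(n-2j)],\qquad C_j=\tfrac m2(n-j)[q-(n-2j)],
\]
and in the second
\[
  A_j=\tfrac m2\,j\,[q-(n-2j+3)],\qquad C_j=\tfrac m2(n-j)[q+(n-2j-1)] .
\]
The values of $b_j$ follow from
$\frac12mnq+\la=\frac m2\ell(\ell+1)+(1-\frac m2)\de(1-\de)$.
\end{proof}

Put $a_j=A_jC_{j-1}$. In all cases $A_0=0$ and $A_j\ne0$ for $j\ge1$. Moreover
$A_j>0$ and $a_j>0$ for $1\le j\le n$, while $a_{n+1}=0$. Define real
polynomials in $E$ by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rr}
  P_{j+1}=(E-b_j)P_j-a_jP_{j-1},\qquad
  \pi_j=\frac{(-1)^jP_j}{A_1\cdots A_j}\qquad(j\ge0).
\end{equation}
The $P_j$ are the monic polynomials that carry a hat in \cite{FGR}. The
normalization of $\pi_j$ also agrees with that paper, since $A_1\cdots A_j$
equals $(m/2)^jj!\,(2\ell-1)!!/(2\ell-2j-1)!!$ for integer $\ell$ and
$(m/4)^j(2j)!$ for half-integer $\ell$.

\begin{thm}\label{thm.spec}
The polynomial $P_{n+1}$ has real simple roots $E_0<\dots<E_n$, and it divides
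every $P_j$ with $j>n$. Up to constant factors, the eigenfunctions of $H$ in
$\ga\cV_n$ are
\begin{equation}\label{psi}
  \psi_r=\ga\sum_{j=0}^np_{rj}\,(c+\ii\ka s)^{n-j}(c-\ii\ka s)^j,\qquad
  p_{rj}=\pi_j(E_r),
\end{equation}
with energies $E_r$ $(0\le r\le n)$, and $\sign p_{rn}=(-1)^r$. The family
$\{P_j\}$ is weakly orthogonal: there are weights $w_r>0$ such that, for all
$i,j\ge0$,
\begin{equation}\label{orth}
  \sum_{r=0}^nw_rP_i(E_r)P_j(E_r)=
  \begin{cases}h_j\equiv a_1\cdots a_j,&i=j,\\0,&i\ne j.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{prop.three}, a formal series $\ga\sum_{j\ge0}p_jF_j$ solves
\eqref{lame} if and only if
\[
  A_{j+1}p_{j+1}=(b_j-E)p_j-C_{j-1}p_{j-1}\qquad(j\ge0,\ p_{-1}=0),
\]
that is, $p_j=p_0\pi_j(E)$. Since $a_{n+1}=0$, \eqref{rr} shows that $P_{n+1}$
divides all later $P_j$. So a nonzero solution has no terms beyond $j=n$
exactly when $P_{n+1}(E)=0$.

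The rest is the standard Christoffel--Darboux argument,
\cite[Ch.~III]{Sz75}. The recurrence \eqref{rr} gives the telescoping sum
\[
  (E-t)\sum_{j=0}^n\frac{P_j(E)P_j(t)}{h_j}
  =\frac{P_{n+1}(E)P_n(t)-P_n(E)P_{n+1}(t)}{h_n}.
\]
Let $E$ be a root of $P_{n+1}$. Taking $t=\overline E$ shows that $E$ is real.
Dividing by $E-t$ and letting $t\to E$ gives $P_{n+1}'(E)P_n(E)>0$. Hence the
roots are simple, and $P_n(E_r)$ has the sign $(-1)^{n-r}$ of $P'_{n+1}(E_r)$,
so that $\sign p_{rn}=(-1)^r$. Finally, put
$w_r^{-1}=\sum_{j=0}^nP_j(E_r)^2/h_j$. Taking another root for $t$ shows that
the square matrix $\bigl(\sqrt{w_r/h_j}\,P_j(E_r)\bigr)_{0\le r,j\le n}$ has
orthonormal rows, and therefore orthonormal columns. This is \eqref{orth} for
$i,j\le n$. For other indices both sides vanish.
\end{proof}

To express \eqref{psi} through the Chebyshev polynomials, which are defined by
$T_j(\cos\theta)=\cos j\theta$ and
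$\sin\theta\,U_{j-1}(\cos\theta)=\sin j\theta$, we set
\begin{equation}\label{TU}
\begin{aligned}
  \cT_r(t)&=p_{r,n/2}+\sum_{0\le j<n/2}(p_{rj}+p_{r,n-j})\,T_{n-2j}(t),\\
  \cU_r(t)&=\sum_{0\le j<n/2}(p_{rj}-p_{r,n-j})\,U_{n-2j-1}(t),
\end{aligned}
\end{equation}
with $p_{r,n/2}=0$ for odd $n$. These polynomials have the parities of $n$ and
$n-1$, respectively. If $u=|u|\,\e^{\ii\theta}$, then
$F_j=|u|^n\e^{\ii(n-2j)\theta}$, and pairing the terms $j$ and $n-j$ gives
\begin{equation}\label{cheb}
  \psi_r=\ga\,|u|^n\bigl[\cT_r(\cos\theta)
  +\ii\sin\theta\;\cU_r(\cos\theta)\bigr].
\end{equation}

\section{Case I: integer $\ell$}
\label{sec.int}

Here $\de=0$ or $\de=1$, the latter only if $\ell\ge1$. A Lam\'e polynomial is
a nonzero solution of \eqref{lame} of one of the eight types
\begin{equation}\label{types}
  s^ac^bd^\de\,Q(s^2),\qquad a,b,\de\in\{0,1\},\quad a+b+\de+2\deg Q=\ell,
\end{equation}
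where $Q$ is a polynomial.

\begin{thm}\label{thm.int}
For $\de=0,1$ we have $p_{r,n-j}=(-1)^rp_{rj}$, and
\begin{equation}\label{lamepol}
  \psi_r(x)=\begin{cases}
  \dn^\de x\;\cT_r(\cn x),&r\text{ even},\\
  \ii\,\sn x\,\dn^\de x\;\cU_r(\cn x),&r\text{ odd}.
  \end{cases}
\end{equation}
Thus $\psi_r$ is real for even $r$ and purely imaginary for odd $r$. Up to
constant factors, these $2\ell+1$ functions are exactly the Lam\'e polynomials.
The type of $\psi_r$ is given by $a\equiv r$ and $b\equiv n-r\pmod 2$.
\end{thm}

\begin{proof}
The operator $H$, the factor $\ga$ and the numbers $E_r,p_{rj}$ are real, and
$\overline{F_j}=F_{n-j}$. So $\overline{\psi_r}$ is an eigenfunction in
$\ga\cV_n$ with energy $E_r$, in which the coefficient of $\ga F_0$ is
$p_{rn}$. By Theorem~\ref{thm.spec}, $\overline{\psi_r}=p_{rn}\psi_r$. Taking
moduli gives $|p_{rn}|=1$, whence $p_{rn}=(-1)^r$. This proves the symmetry of
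the coefficients, and \eqref{lamepol} follows from \eqref{cheb} with
$\e^{\ii\theta}=c+\ii s$.

As $p_{r0}=1$, the symmetry shows that $\deg\cT_r=n$ for even $r$ and
$\deg\cU_r=n-1$ for odd $r$. By parity and $c^2=1-s^2$, the function $\psi_r$
has the stated type. Conversely, $c^2+s^2=1$ puts every function \eqref{types}
in $d^\de\cV_n$, where Theorem~\ref{thm.spec} lists all the eigenfunctions.
\end{proof}

\subsection{Examples}

Let $\ell=2$ and $\Delta=\sqrt{m^2-m+1}$. For $\de=0$ we have $b_0=b_2=4+m$,
$b_1=3m$ and $a_1=a_2=\frac32m^2$, so that
\[
  P_3=(E-4-m)\bigl[E^2-4(1+m)E+12m\bigr].
\]
The middle root $E_1=4+m$ gives $\psi_1=4\ii\,sc$. The other two give
\[
  E_{0,2}=2(1+m\mp\Delta),\qquad
  \psi_{0,2}=-4\Bigl(s^2-\frac{1+m\pm\Delta}{3m}\Bigr).
\]
For $\de=1$ we find $P_2=(E-1-m)(E-1-4m)$, with $\psi_0=2cd$ and
$\psi_1=2\ii\,sd$.

\section{Case II: half-integer $\ell$}
\label{sec.half}

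Now $\de=\frac12$. The coefficients \eqref{coefhalf} do not depend on $\ep$.
The two algebraizations therefore have the same polynomials $P_j$, the same
energies, and complex conjugate eigenfunctions. We fix $\ep=1$.

The non-meromorphic Lam\'e functions, Ince's $\operatorname{Ec}$ and
$\operatorname{Es}$ of half-integer degree, \cite{In40}, are the nonzero
solutions of \eqref{lame} given on $[-2K,2K]$ by
\begin{equation}\label{ince}
  \sqrt{d+c}\;Q(c,d)\quad\text{or}\quad
  \sign(x)\sqrt{d-c}\;Q(c,d),\qquad Q\in\cV_n .
\end{equation}
Since $c^2,d^2$ and $1,s^2$ span the same space, this is equivalent to the
customary description
\begin{equation}\label{albe}
  Q(c,d)=\begin{cases}
  c\,\alpha(s^2)+d\,\beta(s^2),&n\text{ odd},\\
  \alpha(s^2)+cd\,\beta(s^2),&n\text{ even},
  \end{cases}
\end{equation}
with polynomials $\alpha,\beta$ such that $\deg\alpha\le n/2$ and
$\deg\beta\le(n-1)/2$.

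\begin{thm}\label{thm.half}
For $0\le r\le n$ we have $\psi_r(x+2K)=\ii(-1)^n\psi_r(x)$, so the
quasi-momenta at $E_r$ are $\pm\pi/(4K)$. The functions
$\phi_r^1=\sqrt2\,\Re\psi_r$ and $\phi_r^2=\sqrt2\,\Im\psi_r$ form a basis of
solutions of \eqref{lame} with $E=E_r$. They are smooth on $\R$, respectively
even and odd, and change sign under $x\mapsto x+4K$. For $|x|\le2K$, with
$t=\cn x/\dn x$,
\begin{equation}\label{phi}
\begin{aligned}
  \phi_r^1&=\sqrt{\dn x+\cn x}\;\dn^nx\,
     \bigl[\cT_r(t)+(t-1)\,\cU_r(t)\bigr],\\
  \phi_r^2&=\sign(x)\sqrt{\dn x-\cn x}\;\dn^nx\,
     \bigl[\cT_r(t)+(t+1)\,\cU_r(t)\bigr].
\end{aligned}
\end{equation}
Up to constant factors, these $2\ell+1$ functions are exactly the
non-meromorphic Lam\'e functions.
\end{thm}

\begin{proof}
Write $u=c+\ii k's=d\,\e^{\ii\theta}$, with $\theta$ continuous and
$\theta(0)=0$. Then $\ga=\sqrt d\,\e^{\ii\theta/2}$ and $t=\cos\theta$. The
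function $\theta$ is odd, and it is increasing because $\theta'=\Im g=k'/d$ by
\eqref{g}. Since $u(x+2K)=-u(x)$ and $s>0$ on $(0,2K)$, we have
$\theta(x+2K)=\theta(x)+\pi$. From
\begin{equation}\label{exp}
  \ga F_j=d^\ell\,\e^{\ii(\ell-2j)\theta}
\end{equation}
we now read off $\psi_r(-x)=\overline{\psi_r(x)}$ and
$\psi_r(x+2K)=\e^{\ii\pi\ell}\psi_r(x)$. The smooth solutions $\psi_r$ and
$\overline{\psi_r}$ have the distinct multipliers $\pm\ii$, so they are
independent. This proves the statements preceding \eqref{phi}.

Next, the addition formulas give
\begin{multline*}
  \e^{\ii\theta/2}(\cT_r+\ii\sin\theta\;\cU_r)\\
  =\cos\frac\theta2\,\bigl[\cT_r+(t-1)\,\cU_r\bigr]
  +\ii\sin\frac\theta2\,\bigl[\cT_r+(t+1)\,\cU_r\bigr].
\end{multline*}
For $|x|\le2K$ we have $|\theta|\le\pi$, so that
$\sqrt{2d}\,\cos\frac\theta2=\sqrt{d+c}$ and
$\sqrt{2d}\,\sin\frac\theta2=\sign(x)\sqrt{d-c}$. Hence \eqref{cheb} yields
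\eqref{phi}. The brackets there have degree at most $n$ in $t$, so
$\phi^1_r$ and $\phi^2_r$ are of the form \eqref{ince}.

Conversely, a function \eqref{ince} is a combination of the $2n+2$ independent
functions $d^\ell\e^{\ii\nu\theta}$, $\nu=-\ell,-\ell+1,\dots,\ell$. By
\eqref{exp}, these span the direct sum of the $H$-invariant spaces $\ga\cV_n$
and $\overline\ga\,\cV_n$. If the function is a nonzero solution of
\eqref{lame}, Theorem~\ref{thm.spec} therefore makes it a combination of
$\psi_r$ and $\overline{\psi_r}$ for a single $r$. Being even or odd, it is a
multiple of $\phi_r^1$ or of $\phi_r^2$.
\end{proof}

Taking real parts in the first formula of the theorem also gives
$\phi_r^1(x+2K)=(-1)^{n+1}\phi_r^2(x)$. This relation appears in \cite{FGR}
without the sign, which is needed when $n$ is even.

\subsection{Examples}

For $\ell=\frac12$ we have $\psi_0=\ga$ and $E_0=\la=\frac14(1+m)$. For
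$\ell=\frac32$, \eqref{coefhalf} gives $b_0=\frac14(9+3m)$,
$b_1=\frac14(1+7m)$ and $a_1=\frac34m^2$. With $\Delta=\sqrt{m^2-m+1}$ as
before, we recover Ince's solutions
\[
  E_{0,1}=\tfrac54(1+m)\mp\Delta,\qquad
  \phi^1_{0,1}=\frac2m\sqrt{d+c}\;\bigl[mc+(1-m\pm\Delta)d\bigr].
\]

Finally, take $\ell=\frac92$ and $m=\frac12$. At $E=\frac{99}8$ the recurrence
gives
\[
  (\pi_0,\dots,\pi_5)=\bigl(1,\;36,\;-42,\;\tfrac{84}5,\;\tfrac{21}5,\;0\bigr).
\]
So this is one of the energies $E_r$, and $\cU_r(t)=\frac{128}5\,t(2-t^2)$.
Since $2d^2-c^2=1$, the polynomial $\beta$ attached to $\phi^1_r$ by
\eqref{albe} is the constant $-\frac{128}5$, although $n=4$ allows degree one.
The degrees assigned in \cite{FGR} to the polynomials in \eqref{albe} must
therefore be read as upper bounds.

\frenchspacing
\end{document}
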